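\documentclass[12pt]{amsart}
\usepackage{fullpage,url,amssymb,enumerate}

\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\Ad}{{\mathbf A}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\Dbar}{{\overline{D}}}
\newcommand{\Tbar}{{\overline{T}}}
\newcommand{\Ubar}{{\overline{U}}}
\newcommand{\Wbar}{{\overline{W}}}
\newcommand{\Xbar}{{\overline{X}}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calU}{{\mathcal U}}

\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
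\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Brauer--Manin obstructions of every order on log K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the order of the Brauer--Manin obstruction to integral points on non-proper log K3 surfaces. Over any number field, we realize every nonzero finite abelian group as the Brauer group modulo constants of an affine log K3 surface, with an integral model on which this group obstructs the Hasse principle and no proper subgroup does. We also bound the Brauer group of an arbitrary log K3 surface in terms of its geometric Picard rank and the degree of the ground field. The two results match: in rank at most $\rho$, the largest order of an obstruction is Landau's function $g(\rho+1)$, up to a factor bounded in terms of the degree.
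\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field, $\Sigma$ a finite set of places containing the archimedean ones, and $\calO$ the ring of $\Sigma$-integers. A separated $\calO$-scheme $\calU$ of finite type, with generic fiber $U$, fails the integral Hasse principle if $\calU(\calO)$ is empty although
\[
\calU(\Ad)=\prod_{v\in\Sigma}U(k_v)\times\prod_{v\notin\Sigma}\calU(\calO_v)
\]
is not. Colliot-Th\'el\`ene and Xu \cite{CTX} adapted Manin's obstruction \cite{Manin} to this setting. A subgroup $B\subseteq\Br(U)$ \emph{obstructs} if $\calU(\Ad)$ is nonempty and has no element orthogonal to $B$. When a single class obstructs, its order modulo constant classes is called the \emph{order} of the obstruction.

For integral points, the counterparts of K3 surfaces are the \emph{log K3 surfaces} \cite{Harpaz}. These are the geometrically simply connected surfaces $U=X\setminus D$, where $X$ is smooth, projective and geometrically integral, and $D$ is an anticanonical divisor with simple normal crossings over $\kbar$. We always assume $D\neq0$; nothing in this paper applies to proper K3 surfaces. We write $\rho(U)$ for the rank of $\Pic(\Ubar)$, where $\Ubar=U\times_k\kbar$.

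\subsection{Known examples and bounds}
Brauer groups and obstructions have been computed for affine cubic surfaces (\cite{CTW}, \cite{LMU}), for open del Pezzo surfaces of degree 4 \cite{JS}, and for surfaces of Picard rank 0 \cite{Harpaz}. Lyczak \cite{Lyczak} found obstructions of order 5 on open del Pezzo surfaces of degree 5. To our knowledge this is the largest prime order in the literature on log K3 surfaces. As he points out, algebraic classes on the complement of a smooth anticanonical curve in a del Pezzo surface cannot give a larger one.

On the side of upper bounds, V\'arilly-Alvarado \cite{VA} conjectured that the Brauer group modulo constants of a K3 surface is bounded in terms of its geometric Picard lattice and $[k:\Q]$. Bright and Lyczak \cite{BL} took up the corresponding problem for log K3 surfaces. They proved a bound depending only on $[k:\Q]$ when $X$ is a del Pezzo surface of degree at most 7 and $D$ is smooth. This leaves two questions about log K3 surfaces in general: which orders can an obstruction have, and is the Brauer group uniformly bounded? We answer both.

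\subsection{Blow-ups of toric surfaces and $\Br(U)$}
Let $\Br_0(U)$ be the image of $\Br(k)$ in $\Br(U)$, and let $\Br_1(U)$ be the kernel of $\Br(U)\to\Br(\Ubar)$. Our surfaces are obtained by blowing up closed points on the boundary of a toric surface, as in the toric models of Gross, Hacking and Keel \cite{GHK}. When the residue fields of these points are abelian over $k$, certain cyclic algebras on the torus extend over the exceptional curves. We show that these algebras can be made to fill up the Brauer group, and that all of them can be needed.

\begin{theorem}[Theorem \ref{groupthm}]\label{intro1}
Fix $k$ and $\Sigma$, and let $A$ be a nonzero finite abelian group. There is an affine $\calO$-scheme $\calU$ of finite type whose generic fiber is a log K3 surface $U$ with
\[
\Br(U)/\Br_0(U)\simeq A,
\]
such that a subgroup of $\Br(U)$ obstructs the integral Hasse principle on $\calU$ if and only if it surjects onto $A$.
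\end{theorem}

Thus every integer $n\geq2$ is the order of an obstruction over $\Q$, and the bound of Bright and Lyczak does not extend to all log K3 surfaces. For rational points, statements of this shape were proved in \cite{BPPSTVV} for conic bundles and $A=(\Z/2\Z)^n$, and by Liang and Liu \cite{LL} for arbitrary $A$ on rationally connected varieties, with no restriction on the dimension.

A uniform bound does hold once the Picard rank is fixed, and we determine how the order of an obstruction grows with the rank. Let $g(N)$ be Landau's function, the largest order of a permutation of $N$ letters. It satisfies $\log g(N)\sim\sqrt{N\log N}$ \cite{Landau}.

\begin{theorem}[Theorem \ref{boundthm} and Corollary \ref{sharp}]\label{intro2}
For every $d$ there is a constant $C(d)$ such that the following hold for all number fields $k$ of degree $d$ and all $\rho\geq1$.
\begin{enumerate}[(i)]
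\item For log K3 surfaces $U/k$ with $\rho(U)\leq\rho$, the order of $\Br(U)/\Br_0(U)$ is bounded in terms of $d$ and $\rho$.
\item The largest order $e$ of an obstruction on an $\calO$-model of such a surface satisfies
\[
g(\rho+1)\leq e\leq C(d)\,g(\rho+1).
\]
\item If $k=\Q$ and $\rho\geq6$, the primes that occur as orders of such obstructions are exactly those at most $\rho+1$.
\end{enumerate}
\end{theorem}

Part (i) is the analogue of V\'arilly-Alvarado's conjecture for all log K3 surfaces.

\begin{remark}
For cyclic groups of prime power order, the examples over $\Z$ can be taken to be hypersurfaces in $\Aff^3$ (Theorem \ref{explicitthm}). For instance, if $P$ is the minimal polynomial of $2\cos(2\pi/23)$, then
\[
(23yw+2)z=P(y)
\]
has an obstruction of order 11. Equations of this form with $P$ linear occur in \cite{Harpaz}. The insolubility of these particular equations also follows from Kummer's description of the prime divisors of period polynomials \cite{Kummer}.
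\end{remark}

\section{Geometry}

\subsection{The surfaces}\label{surfaces}
Let $T=\Spec k[x^{\pm1},y^{\pm1}]$. Fix distinct primitive vectors
\[
e_0=(a_0,b_0)=(0,1),\qquad e_i=(a_i,b_i)\quad(1\leq i\leq r)
\]
in $\Z^2$ with $\gcd(a_1,\ldots,a_r)=1$. Fix also $\theta_0\in k^\times$ and $\theta_1,\ldots,\theta_r\in\kbar^\times$, and put $K_i=k(\theta_i)$.

Choose a smooth projective toric compactification $Z$ of $T$ whose fan contains the rays through the $e_i$ and through $(\pm1,0)$. The orbit corresponding to $e_i$ is a copy of $\G_m$ with coordinate $u_i=x^{b_i}y^{-a_i}$, and $\theta_i$ defines a closed point on it. Let $X$ be the blow-up of $Z$ at these $r+1$ closed points, let $D$ be the strict transform of $Z\setminus T$, and set $U=X\setminus D$. Then $U\setminus T$ is the disjoint union of curves $E_0,\ldots,E_r$ with
\begin{equation}\label{orders}
E_i\simeq\Aff^1_{K_i},\qquad \ord_{E_i}x=a_i,\qquad \ord_{E_i}y=b_i,\qquad u_i|_{E_i}=\theta_i.
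\end{equation}

\begin{lemma}\label{logk3}
The surface $U$ is a log K3 surface with $\rho(U)=\sum_{i=1}^r[K_i:k]-1$. If all $b_i$ equal $1$, then $U$ is affine.
\end{lemma}

\begin{proof}
The toric boundary is anticanonical and we have blown up smooth points of it, so $D$ is anticanonical with simple normal crossings. The map $\pi_1(\Tbar)=\widehat\Z(1)^2\to\pi_1(\Ubar)$ is surjective. It kills the inertia group along each geometric component of $E_i$, which is $\widehat\Z(1)e_i$ by \eqref{orders}. The $e_i$ generate $\Z^2$, so $\Ubar$ is simply connected. The group $\Pic(\Ubar)$ is the quotient of the free abelian group on the geometric components of the $E_i$ by the divisors of $x$ and $y$. This gives its rank.

Suppose that all $b_i$ equal 1. Then $y$ is a regular function on $U$, and its geometric fibers are copies of $\G_m$ or disjoint unions of affine lines. Hence $\Ubar$ contains no complete curve. The function $y$ extends to a morphism $X\to\PP^1$, whose fiber $F$ over $\infty$ is supported on $D$. If $\Gamma$ is a component of $D$ dominating $\PP^1$, then $(NF+\Gamma)^2>0$ for large $N$. So the intersection matrix of the components $D_j$ of $D$ has a positive eigenvalue.

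This matrix has nonnegative off-diagonal entries, and it is irreducible because $D$ is connected. By the Perron--Frobenius theorem, its largest eigenvalue has an eigenvector with positive entries. Approximating this vector by a rational one and clearing denominators, we get an effective divisor $H$ with support $D$ and $H\cdot D_j>0$ for all $j$. Every other curve on $\Xbar$ meets $D$, so $H$ is ample by the Nakai--Moishezon criterion. Therefore $U$ is affine.
\end{proof}

\begin{example}\label{hypersurface}
Take $r=1$, $e_1=(1,0)$, $\theta_0=c$ and $\theta_1=\eta^{-1}$, and let $P$ be the minimal polynomial of $\eta$ over $k$. The standard charts of the blow-up give
\[
T\cup E_1=\{xz=P(y),\ y\neq0\},\qquad T\cup E_0=\{yw=x-c,\ x\neq0\}.
\]
These are the open subsets $y\neq0$ and $x\neq0$ of the surface $xz=P(y)$, $yw=x-c$ in $\Aff^4$, and they cover it because $c\neq0$. Eliminating $x$, we find that $U$ is the hypersurface $(yw+c)z=P(y)$.
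\end{example}

\subsection{Arbitrary log K3 surfaces}\label{arbitrary}
Now let $U=X\setminus D$ be any log K3 surface over $k$. The surface $\Xbar$ is simply connected and $-K_X$ is effective and nonzero, so $\Xbar$ is rational by Castelnuovo's criterion. Since $H^1(X,\calO_X(-D))=H^1(X,\omega_X)=0$, the curve $\Dbar$ is connected. By adjunction, each component $\Gamma$ of $\Dbar$ satisfies
\begin{equation}\label{adjunction}
\Gamma\cdot(D-\Gamma)=2-2p_a(\Gamma).
\end{equation}
Hence $\Dbar$ is a smooth curve of genus one or a cycle of smooth rational curves. Finally, $H^1(\Ubar,\mu_n)=0$ for all $n$. The Kummer sequence then shows that $\kbar[U]^\times=\kbar^\times$ and that $\Pic(\Ubar)$ is torsion-free.

The next lemma supplies an open subset of $U$ that can take the place of the torus $T$.

\begin{lemma}\label{open}
There is an absolute constant $c_0$ with the following property. For every log K3 surface $U/k$, there are an extension $k'/k$ of degree at most $c_0$ and a dense open subset $W\subseteq U_{k'}$ such that
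\begin{enumerate}[(i)]
\item $M=\kbar[W]^\times/\kbar^\times$ is free of rank at most $18$, with trivial action of $\Gal(\kbar/k')$;
\item $H^1(k',\Pic(\Wbar))$ is killed by $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the classification of minimal rational surfaces \cite{Isk}, there is a birational morphism $\pi\colon X\to X_0$ over $k$, where $X_0$ is smooth and is either a del Pezzo surface or a conic bundle over a smooth conic. In the second case, every singular geometric fiber is a pair of $(-1)$-curves.

The divisor $D_0=\pi_*D$ is reduced and anticanonical, and it is geometrically connected for the same reason as $D$. Pulling back a 2-form with divisor $-D_0$ gives $\pi^*D_0=D+R$, where $R$ is the ramification divisor of $\pi$. So $D$ and all exceptional curves lie over $D_0$, and $\pi^{-1}$ identifies $X_0\setminus D_0$ with an open subset of $U$.

We will choose $W\subseteq X_0\setminus D_0$ so that $X_0\setminus W$ is a union of at most 18 geometrically irreducible curves defined over $k'$. This gives (i), since $M$ embeds in the free abelian group on these curves. All field extensions made below have absolutely bounded degree.

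Suppose that $X_0$ is a del Pezzo surface. Then $D_0$ has at most $K_{X_0}^2\leq9$ geometric components. After an extension, these are all defined over the ground field, and $X_0$ is $\PP^1\times\PP^1$ or the blow-up of $\PP^2$ at no more than 8 rational points. In the first case, remove $D_0$ and a fiber of each ruling. In the second, remove $D_0$, the exceptional curves over the points, and a line avoiding the points. What remains is an open set $W$ with $\Pic(\Wbar)=0$.

Suppose that $X_0$ is a conic bundle. After an extension it is given by a morphism $f\colon X_0\to\PP^1$. The horizontal part $H$ of $D_0$ has degree 2 over $\PP^1$, so it has at most two geometric components. By \eqref{adjunction}, applied on $X_0$, it meets the vertical part of $D_0$ in at most four points. As $D_0$ is connected, its vertical components lie in at most four fibers. Extend the field so that all geometric components of $D_0$ are defined over it. If $H$ consists of two sections, contract in each singular geometric fiber the component missing the first section, and replace $X_0$ by the result. We may thus assume that either $H$ is geometrically irreducible, or $f$ is smooth and $H$ contains a section.

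Let $B\subset\PP^1$ be the complement of the images of the vertical components of $D_0$ and of one more rational point with smooth fiber. Put $W=f^{-1}(B)\setminus H$. Its complement has at most 11 components. Since $\Pic(\overline B)=0$, restriction to the generic fiber, which is a projective line over $\kbar(B)$, gives an exact sequence
\[
0\to V\to\Pic(f^{-1}(\overline B))\to\Z\to0,\qquad V=\bigoplus_b\Z^2/\Z(1,1).
\]
Here $b$ runs over the points of $\overline B$ with singular fiber. If $f$ is smooth and $H$ contains a section, it follows that $\Pic(\Wbar)=0$. If $H$ is geometrically irreducible, we obtain
\[
0\to V\to\Pic(\Wbar)\to\Z/2\Z\to0.
\]
The Galois module $V$ is a sum of modules induced from lattices of rank one, so $H^1(k',V)$ is killed by 2. This proves (ii).
\end{proof}

\section{Arithmetic}

We use the standard properties of residues, purity and the Hochschild--Serre spectral sequence, for which see \cite{CTS}. For a character $\chi\in H^1(k,\Q/\Z)$ and a nonzero rational function $f$, we denote by $(\chi,f)$ the class of the associated cyclic algebra. Its residue along a prime divisor $E$ is $\ord_E(f)$ times the restriction of $\chi$ to $k(E)$.

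\subsection{The explicit cyclic algebras}
Let $\nu$ be the number of roots of unity in $k$.

\begin{proposition}\label{brauer}
Let $U$ be as in \S\ref{surfaces}. Suppose that $K_1/k$ is Galois, and that $\theta_1/\sigma\theta_1$ has order $\nu$ in $K_1^\times/K_1^{\times\nu}$ for some $\sigma\in\Gal(K_1/k)$. Then $\chi\mapsto(\chi,x)$ induces an isomorphism
\[
\{\chi\in H^1(k,\Q/\Z): a_i\chi|_{K_i}=0\text{ for }1\leq i\leq r\}\xrightarrow{\ \sim\ }\Br(U)/\Br_0(U).
\]
\end{proposition}

\begin{proof}
Since $\Pic(\Tbar)=0$, we have
\[
\Br_1(T)=H^2(k,\kbar[T]^\times)=\Br(k)\oplus H^1(k,\Q/\Z)^2,
\]
where a pair of characters $\chi,\psi$ corresponds to $(\chi,x)+(\psi,y)$. The K\"unneth formula gives $\Br(\Tbar)=\Q/\Z(-1)$. Its Galois invariants form a cyclic group of order $\nu$, generated by the symbol $(x,y)_\nu$ formed with a fixed primitive $\nu$-th root of unity in $k$. So every element of $\Br(T)$ is uniquely of the form
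\[
\calA=\calA_0+(\chi,x)+(\psi,y)+j(x,y)_\nu,\qquad \calA_0\in\Br(k),\quad j\in\Z/\nu\Z.
\]
By purity, $\calA$ lies in $\Br(U)$ if and only if its residues along the $E_i$ vanish. Write $[\theta]$ for the Kummer character of $\theta$ modulo $\nu$-th powers. By \eqref{orders} and the formula for the tame symbol, the residue along $E_i$ is the image of
\begin{equation}\label{residue}
(a_i\chi+b_i\psi)|_{K_i}\pm j\,[(-1)^{a_ib_i}\theta_i]\in H^1(K_i,\Q/\Z),
\end{equation}
and this group injects into $H^1(k(E_i),\Q/\Z)$.

If \eqref{residue} vanishes for $i=1$, then $j[\theta_1]$ is the restriction of a character of $k$. It is then fixed by $\sigma$, so $j[\theta_1/\sigma\theta_1]=0$, and $j=0$ by hypothesis. Once $j=0$, the condition for $i=0$ reads $\psi=0$, and the remaining conditions read $a_i\chi|_{K_i}=0$.
\end{proof}

\subsection{Local invariants}\label{invariants}
Let $K/k$ be an abelian extension with group $G$, and regard $A=\Hom(G,\Q/\Z)$ as a subgroup of $H^1(k,\Q/\Z)$. Suppose that $(\chi,x)\in\Br(U)$ for all $\chi\in A$. Evaluation of these classes defines locally constant maps
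\[
\phi_v\colon U(k_v)\to\Hom(A,\Q/\Z)=G.
\]
Let $\rec_v\colon k_v^\times\to G$ be the local reciprocity map. Its kernel is open and its image is the decomposition group at $v$. We have $\inv_v(\chi,a)=\chi(\rec_v a)$ by \cite[XIV, \S1]{Serre}, so
\begin{equation}\label{evaluation}
\phi_v(P_v)=\rec_v(x(P_v))\qquad\text{for }P_v\in T(k_v).
\end{equation}
Since $U$ is smooth, $T(k_v)$ is dense in $U(k_v)$. Formula \eqref{evaluation} therefore computes the image under $\phi_v$ of any open set, in particular of the set of integral points of a model. If $v$ splits completely in $K$, then $\phi_v=0$.

\subsection{Bounds for an arbitrary surface}
We treat the transcendental and algebraic parts separately. The use of Merel's theorem in the first lemma follows \cite{BL}.

\begin{lemma}\label{trans}
For a log K3 surface $U/k$, the order of $\Br(U)/\Br_1(U)$ is bounded in terms of $[k:\Q]$. If $k=\Q$, its prime divisors are at most $7$.
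\end{lemma}

\begin{proof}
The group embeds in the Galois invariants of $\Br(\Ubar)$. Since $\Br(\Xbar)=0$, an element of $\Br(\Ubar)$ is determined by its residues along the components of $\Dbar$.

Suppose that $D$ is smooth, with Jacobian $J$. Then $\Br(\Ubar)$ embeds in $H^1(\Dbar,\Q/\Z)$, which is $(\Q/\Z)^2$ as a group. An invariant element of order $n$ gives a Galois-equivariant surjection $J[n]\to\Z/n\Z$. The quotient of $J$ by its kernel is an elliptic curve with a $k$-point of order $n$. Such $n$ are bounded in terms of $[k:\Q]$ \cite{Merel}, and for $k=\Q$ they have no prime divisor greater than 7 \cite{Mazur}.

Suppose that $\Dbar$ is a cycle. The residue along a component lies in $H^1(\G_{m,\kbar},\Q/\Z)$. It is determined by its own residue in $\Q/\Z(-1)$ at either end of the component, and the residues at the two ends sum to zero. At each node, the residues coming from the two branches also sum to zero \cite[\S3]{AM}. If we orient the cycle, the residues at the forward ends of the components are therefore all equal, and their common value defines an injection $\Br(\Ubar)\to\Q/\Z(-1)$. The orientation is preserved by the Galois group of an extension $k'/k$ of degree at most 2. Hence the order of $\Br(U)/\Br_1(U)$ divides the number of roots of unity in $k'$.
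\end{proof}

\begin{lemma}\label{alg}
For a log K3 surface $U/k$, the exponent of $H^1(k,\Pic(\Ubar))$ is at most $4c_0\,g(\rho(U)+18)$.
\end{lemma}

\begin{proof}
Take $k'$, $W$ and $M$ from Lemma \ref{open}, and let $I$ be the set of prime divisors of $\Ubar$ lying outside $\Wbar$. Since $\kbar[U]^\times=\kbar^\times$, there are exact sequences of $\Gal(\kbar/k')$-modules
\[
0\to M\to\Z^I\to L\to0,\qquad 0\to L\to\Pic(\Ubar)\to\Pic(\Wbar)\to0.
\]
The module $L$ is torsion-free because $\Pic(\Ubar)$ is. Let $n_1,\ldots,n_s$ be the sizes of the Galois orbits on $I$. Their sum is $\rk L+\rk M\leq\rho(U)+18$, so
\[
n:=\lcm(n_1,\ldots,n_s)\leq g(\rho(U)+18).
\]

As $H^1(k',\Z^I)=0$, the group $H^1(k',L)$ is the kernel of $H^2(k',M)\to H^2(k',\Z^I)$. The action on $M$ is trivial, so $M\to\Z^I$ factors through the submodule $\Z^s$ of invariants. The cokernel of $M\to\Z^s$ is contained in $L$ and is therefore free. Thus $M\to\Z^s$ is a split injection, and it is injective on $H^2$. The composite of $\Z^s\to\Z^I$ with summation over each orbit is multiplication by $(n_1,\ldots,n_s)$. So $n$ kills the kernel of $H^2(k',\Z^s)\to H^2(k',\Z^I)$, and hence $n$ kills $H^1(k',L)$.

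The second sequence and Lemma \ref{open}(ii) now show that $4n$ kills $H^1(k',\Pic(\Ubar))$. By restriction and corestriction, $4n[k':k]$ kills $H^1(k,\Pic(\Ubar))$.
\end{proof}

To remove the shift by 18 we need an elementary estimate. Let $\lambda(n)$ be the sum of the prime powers exactly dividing $n$, with $\lambda(1)=0$. Then $g(N)=\max\{n:\lambda(n)\leq N\}$.

\begin{lemma}\label{shift}
For integers $N\geq1$ and $c\geq2$ we have $g(N+c)\leq(2c)!\,g(N)$.
\end{lemma}

\begin{proof}
Let $n=g(N+c)$, and let $2^a$ be the largest power of 2 dividing $n$. If $2^a\geq2c$, then $\lambda(n/2)\leq N$, so $n\leq2g(N)$. Suppose that $2^a<2c$ and that an odd prime power $q\geq2c$ exactly divides $n$. Choose $b$ with $q/4<2^b\leq q/2$, and put $n'=2^bn/(2^aq)$. Then $\lambda(n')\leq\lambda(n)-q/2\leq N$, so $n\leq8cn'\leq8c\,g(N)$. In the remaining case every prime power dividing $n$ is less than $2c$, so $n\leq(2c)!$.
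\end{proof}

\begin{theorem}\label{boundthm}
Let $U$ be a log K3 surface over a number field $k$ of degree $d$, with $\rho(U)\leq\rho$. The group $\Br(U)/\Br_0(U)$ has exponent at most $C(d)\,g(\rho+1)$, where $C(d)$ depends only on $d$, and its order is bounded in terms of $d$ and $\rho$. If $k=\Q$, the primes dividing its order are at most $\max(7,\rho+1)$.
\end{theorem}

\begin{proof}
Since $\kbar[U]^\times=\kbar^\times$, the group $\Br_1(U)/\Br_0(U)$ embeds in $H^1(k,\Pic(\Ubar))$. The bound on the exponent follows from Lemmas \ref{trans}, \ref{alg} and \ref{shift}. If $n$ is the exponent of $H^1(k,\Pic(\Ubar))$, then this group is a subquotient of $\Pic(\Ubar)/n$, so its order is at most $n^\rho$. Together with Lemma \ref{trans}, this bounds the order of $\Br(U)/\Br_0(U)$.

A prime $\ell$ dividing $n$ divides the order of the finite group through which Galois acts on the lattice $\Pic(\Ubar)$. A lattice with an automorphism of order $\ell$ has rank at least $\ell-1$. With Lemma \ref{trans}, this gives the last assertion.
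\end{proof}

\section{Explicit counterexamples to the integral Hasse principle}

In this section $k=\Q$ and $\calO=\Z$. Let $n>1$ be a power of a prime $\ell$. Choose a prime $p\equiv1\pmod{2n}$, and let $K$ be the subfield of degree $n$ in $\Q(\zeta_p)$. This field is cyclic and totally real. It is totally ramified at $p$ and unramified elsewhere. Let $\chi$ be a character of order $n$ of $\Gal(K/\Q)$, and let $\eta$ be the trace of $\zeta_p$ to $K$. The conjugates of $\zeta_p$ are linearly independent, so $K=\Q(\eta)$. Let $P\in\Z[y]$ be the minimal polynomial of $\eta$.

\begin{theorem}\label{explicitthm}
Let $m$ and $c$ be coprime nonzero integers satisfying the following conditions:
\begin{enumerate}[(i)]
\item $m$ is divisible by $p$ and by every prime dividing the discriminant of $P$;
\item the class of $c$ in $\F_p^\times/\F_p^{\times n}$ has order $\ell$.
\end{enumerate}
Let $\calU\subset\Aff^3_\Z$ be defined by
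\[
(myw+c)z=P(y).
\]
Then $U=\calU_\Q$ is a log K3 surface, and $\Br(U)/\Br_0(U)$ is cyclic of order $n$, generated by $\calA=(\chi,myw+c)$. The class $j\calA$ obstructs the integral Hasse principle if and only if $\ell\nmid j$.
\end{theorem}

After rescaling $w$, the surface $U$ is the one in Example \ref{hypersurface}, with $x=myw+c$. So it is a log K3 surface, and the theorem follows from three statements:
\begin{enumerate}[(a)]
\item $\calA$ has order $n$ in $\Br(U)/\Br_0(U)$ and generates this group;
\item $\calU$ has points over $\R$ and over every $\Z_q$;
\item on these points, $\inv_v\calA$ is zero for $v\neq p$ and has order $\ell$ for $v=p$.
\end{enumerate}

\subsection{Proof of (a)}
The $n\geq2$ conjugates of $\eta$ are real and have sum $-1$. If they all had the same sign, each would have absolute value less than 1, which is impossible for a nonzero algebraic integer. So for some $\sigma$ the quotient $\eta/\sigma\eta$ is negative, and it is not a square in $K$. Now apply Proposition \ref{brauer} with $\nu=2$.

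\subsection{Proof of (b)}
The point $(y,w,z)=(0,0,P(0)/c)$ is real, and it is integral at every prime $q\nmid c$. If $q\mid c$, then $q\nmid m$, and we can use $(y,w,z)=(1,(1-c)/m,P(1))$.

\subsection{Proof of (c)}
By \S\ref{invariants}, it suffices to compute $\rec_v(x)$ at integral points with $xy\neq0$. The real place splits in $K$, so it contributes zero.

Let $q\neq p$ be a prime. If $x\in\Z_q^\times$, then $\rec_q(x)=0$ because $K$ is unramified at $q$. If $q\mid x$, then $q\nmid m$, since $x\equiv c\pmod m$. Thus $P$ is separable modulo $q$, and the equation shows that it has a root modulo $q$. By Hensel's lemma $K$ embeds in $\Q_q$. As $K$ is Galois, $q$ splits completely, and again $\rec_q(x)=0$.

At $p$, the reciprocity map induces an isomorphism $\F_p^\times/\F_p^{\times n}\to\Gal(K/\Q)$. Since $x\equiv c\pmod p$, condition (ii) shows that $\rec_p(x)$ has order $\ell$. \hfill$\Box$

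\begin{remark}
For $n=11$ and $p=23$, the ring of integers of $K$ is $\Z[\eta]$, so the discriminant of $P$ is a power of 23. Taking $m=23$ and $c=2$ gives the example in the introduction.
\end{remark}

\section{Obstructions that need the whole Brauer group}

To prove Theorem \ref{intro1}, we arrange that the image of $\calU(\Ad)$ in $G$ is exactly $G\setminus\{0\}$. This criterion is the one used in \cite[\S3]{BPPSTVV}, where the image can be produced at a single place. That is not possible here for general $G$, because $\phi_v$ takes its values in a decomposition group, which has two generators at a tame place. We therefore spread the set $G\setminus\{0\}$ over several places.

\subsection{The local conditions}
Write $G=C_1\oplus\cdots\oplus C_t$, with each $C_j$ cyclic and nonzero, and put $C_{t+1}=0$. Define subsets $S_j\subseteq C_j\oplus C_{j+1}$ by
\[
S_j=\{0\}\cup\{u+u':u\in C_j\setminus\{0\},\ u'\in C_{j+1}\}\quad(j<t),\qquad S_t=C_t\setminus\{0\}.
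\]

\begin{lemma}\label{sumset}
We have $S_1+\cdots+S_t=G\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $s_j\in S_j$ for all $j$. Since $s_t\neq0$, there is a first index $i$ with $s_i\neq0$. The $C_i$-component of $\sum s_j$ equals that of $s_i$, which is nonzero.

Conversely, let $\gamma=\sum\gamma_j\neq0$ with $\gamma_j\in C_j$, and let $i$ be the first index with $\gamma_i\neq0$. Put $u_i=\gamma_i$, and choose any nonzero $u_j\in C_j$ for $i<j\leq t$. Set $s_j=0$ for $j<i$, set $s_j=u_j+(\gamma_{j+1}-u_{j+1})$ for $i\leq j<t$, and set $s_t=u_t$. Then $s_j\in S_j$ and $\sum s_j=\gamma$.
\end{proof}

\begin{lemma}\label{field}
There are an abelian extension $K/k$ with group $G$, in which all places of $\Sigma$ split completely, and distinct places $v_1,\ldots,v_t\notin\Sigma$ such that the decomposition group at $v_j$ is $C_j\oplus C_{j+1}$.
\end{lemma}

\begin{proof}
Let $n=|G|$. Choose distinct places $v_j\notin\Sigma$ that do not divide $n$ and split completely in $k(\mu_n)$, and put $\Sigma_1=\Sigma\cup\{v_1,\ldots,v_t\}$. Since $k_{v_j}^\times/k_{v_j}^{\times n}\simeq(\Z/n\Z)^2$, there is a homomorphism in $H^1(k_{v_j},G)$ with image $C_j\oplus C_{j+1}$. At the places of $\Sigma$ take the zero homomorphism.

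We claim that this family comes from $H^1(k,G)$. It is enough to treat a cyclic factor $\Z/m\Z$ of $G$. By Poitou--Tate duality \cite[\S9.2]{NSW}, a family in $\prod_{v\in\Sigma_1}H^1(k_v,\Z/m\Z)$ is global if and only if it is orthogonal to every $a\in k^\times$ that is an $m$-th power at all places outside $\Sigma_1$. By Kummer theory and the Chebotarev density theorem, such an $a$ is an $m$-th power in $k(\mu_n)$, and hence in each $k_{v_j}$. Our family is zero on $\Sigma$, so it is orthogonal to $a$. This proves the claim.

The resulting homomorphism $\Gal(\kbar/k)\to G$ is surjective because its image contains every $C_j$. Let $K$ be the fixed field of its kernel.
\end{proof}

\subsection{The counterexample}

\begin{theorem}\label{groupthm}
Let $A$ be a nonzero finite abelian group, with nonzero primary components $A_1,\ldots,A_r$. There is a flat affine $\calO$-scheme $\calU$ of finite type with the following properties.
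\begin{enumerate}[(i)]
\item Its generic fiber $U$ is a log K3 surface with $\rho(U)=|A_1|+\cdots+|A_r|-1$.
\item $\Br(U)/\Br_0(U)\simeq A$.
\item $\calU(\Ad)\neq\emptyset$, and a subgroup of $\Br(U)$ obstructs the integral Hasse principle if and only if it surjects onto $\Br(U)/\Br_0(U)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G=\Hom(A,\Q/\Z)$, and take $K$ and $v_1,\ldots,v_t$ from Lemma \ref{field}. Identify $A$ with the group of characters of $k$ that vanish on restriction to $K$. Let $K_i\subseteq K$ be the subfield corresponding in the same way to $A_i$, so that $[K_i:k]=|A_i|$.

\smallskip
\emph{The surface.} Choose a finite place of $k$ that splits completely in $K_1$. Choose $\theta_1\in K_1$ with valuation 1 at one place above it and valuation 0 at the others. For $\sigma\neq1$, the quotient $\theta_1/\sigma\theta_1$ has valuation 1 at the first of these places. So $\theta_1$ generates $K_1$ and satisfies the hypothesis of Proposition \ref{brauer}. For $i>1$ let $\theta_i$ be any generator of $K_i$ over $k$, and put $\theta_0=1$. Set
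\[
e_i=(a_i,1),\qquad a_i=|A|/|A_i|\qquad(1\leq i\leq r).
\]
The $a_i$ are distinct positive integers with greatest common divisor 1. Let $U$ be the surface attached to these data in \S\ref{surfaces}. By Lemma \ref{logk3}, it is affine and satisfies (i).

By Proposition \ref{brauer}, $\Br(U)/\Br_0(U)$ is the group of characters $\chi$ such that $a_i\chi\in A_i$ for all $i$. Every $\chi\in A$ has this property, since $a_i$ kills $A_j$ for $j\neq i$. Conversely, the property implies $\chi\in A$, since the $a_i$ generate the unit ideal. This proves (ii), and the maps $\phi_v\colon U(k_v)\to G$ of \S\ref{invariants} are defined.

\smallskip
\emph{The model.} Choose generators $f_1=x,f_2,\ldots,f_N$ of the $k$-algebra $k[U]$, scaled so that their values at $(1,1)\in T(k)$ lie in $\calO$. Then $\calU_0=\Spec\calO[f_1,\ldots,f_N]$ is a model of $U$ with an $\calO$-point. The finitely many classes $(\chi,x)$, $\chi\in A$, extend to $\calU_0$ away from finitely many places. Hence there is a finite set $\Sigma'$ of places, disjoint from $\Sigma$ and containing the $v_j$, such that $\phi_v$ vanishes on $\calU_0(\calO_v)$ for all $v\notin\Sigma\cup\Sigma'$.

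Put $S_v=S_j$ if $v=v_j$, and $S_v=\{0\}$ for all other places. Each element of $S_v$ lies in the decomposition group at $v$. For finite $v$, it is therefore the value of $\rec_v$ on a nonempty open subset of $\calO_v\setminus\{0\}$. By the Chinese remainder theorem, there are nonzero $\xi_1,\ldots,\xi_s\in\calO$, with $s=|G|$, such that
\[
\{\rec_v(\xi_1),\ldots,\rec_v(\xi_s)\}=S_v\qquad\text{for every }v\in\Sigma'.
\]
Let $Q(x)=\prod_i(x-\xi_i)$. Since the class group is finite, there is a nonzero $\delta\in\calO$ whose prime divisors are exactly the places in $\Sigma'$. Choose an integer $h$ so large that the following hold for all $v\in\Sigma'$:
\begin{itemize}
\item all the values $\delta^hf_j(\xi_i,1)$ lie in $\calO_v$;
\item if $\xi\in k_v$ and $Q(\xi)\in\delta^h\calO_v$, then $\xi\in\xi_i\ker(\rec_v)$ for some $i$.
\end{itemize}
The second condition can be met because $Q(\xi)\in\delta^h\calO_v$ forces $v(\xi-\xi_i)\geq h/s$ for some $i$. Define
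\[
\calU=\Spec\calO[\delta^hf_1,\ldots,\delta^hf_N,\ \delta^{-h}Q(x)],
\]
where the ring is taken inside $k[U]$. This is a flat affine model of $U$.

\smallskip
\emph{The invariants.} For $v\in\Sigma$, the set $U(k_v)$ is nonempty, and $\phi_v=0$ because $v$ splits completely in $K$. For $v\notin\Sigma\cup\Sigma'$, the element $\delta$ is a unit at $v$. So $\calU(\calO_v)=\calU_0(\calO_v)$, and this set is nonempty with image $\{0\}$. For $v\in\Sigma'$, the first condition on $h$ shows that $\calU(\calO_v)$ contains the points $(\xi_i,1)$. The second condition and \eqref{evaluation} then give $\phi_v(\calU(\calO_v))=S_v$.

By Lemma \ref{sumset}, the image of $\sum_v\phi_v\colon\calU(\Ad)\to G$ is $G\setminus\{0\}$. Let $B\subseteq\Br(U)$ be a subgroup, with image $A'$ in $A$. Constant classes are orthogonal to every adelic point. So $\calU(\Ad)$ has an element orthogonal to $B$ if and only if some nonzero element of $G$ annihilates $A'$, that is, if and only if $A'\neq A$. This proves (iii).
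\end{proof}

\begin{corollary}\label{sharp}
Let $\rho\geq1$, and consider $\calO$-models of log K3 surfaces $U/k$ with $\rho(U)\leq\rho$. The largest order of an obstruction on such a model lies between $g(\rho+1)$ and $C(d)\,g(\rho+1)$, where $d=[k:\Q]$. If $k=\Q$ and $\rho\geq6$, a prime $\ell$ is the order of such an obstruction if and only if $\ell\leq\rho+1$.
\end{corollary}

\begin{proof}
For $n\geq2$, Theorem \ref{groupthm} with $A=\Z/n\Z$ gives an obstruction of order $n$ on a surface of rank $\lambda(n)-1$. Apply this with $n=g(\rho+1)$, and with $n$ any prime at most $\rho+1$. The upper bounds are Theorem \ref{boundthm}.
\end{proof}

\begin{remark}
On the models used in this proof, no class of smaller order obstructs, so the lower bound also measures the order that is needed to detect the failure of the Hasse principle. Taking $A=(\Z/\ell\Z)^t$ instead gives, for every prime $\ell$ and every $t\geq1$, an $\ell$-torsion obstruction that cannot be detected with fewer than $t$ Brauer classes.
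\end{remark}

\end{document}
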